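\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\llf}{\tilde{\ell}^2}
\newcommand{\veps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[1]{\langle #1\rangle}
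\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inv}{inv}

\title[Completely Ramanujan Complexes]{A Short Proof of the Existence of
Completely Ramanujan Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramanujan complex, affine building, tempered representation,
cuspidal support, Jacquet--Langlands correspondence}
\subjclass[2020]{05E18, 11F70, 22E50}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a local field of positive
characteristic. A theorem of First provides infinitely many arithmetic
quotients of the affine building of $\PGL_d(D)$ which are \emph{completely
Ramanujan}, and in particular Ramanujan in all dimensions. We give a short
proof of this theorem in its full generality.

Our starting point is the same as that of the original proof, namely the
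theorems of Lafforgue, M\oe{}glin--Waldspurger and Badulescu--Roche. We pass
from tempered representations to spectra by damping matrix coefficients, with
no use of Hecke algebras or of a general spectral theory for $*$-algebras. We
exclude the unwanted representations by computing one real number in two ways,
with no further appeal to the classification of the unitary dual of $\GL_n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finite connected $k$-regular graph is \emph{Ramanujan} when each of its
adjacency eigenvalues is either trivial, meaning equal to $\pm k$, or belongs
to the spectrum of the $k$-regular tree. Infinite families of such graphs were
obtained from modular forms by Lubotzky, Phillips and Sarnak \cite{LPS} and by
Margulis \cite{Ma}.

In higher dimension, the tree is replaced with the affine building of
$\PGL_d(F)$, where $F$ is a non-archimedean local field. Following Cartwright,
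Sol\'e and \.Zuk \cite{CSZ}, one compares the spectrum of the Hecke operators
on the vertices of a finite quotient with their spectrum on the building. For
$F$ of positive characteristic, quotients which are Ramanujan in this sense
were constructed by Lubotzky, Samuels and Vishne \cite{LSV} and by Li
\cite{Li}.

First \cite{Fi} extended the comparison to all operators naturally attached to
the quotients, including the Laplacians and adjacency operators in every
dimension. He called a quotient passing all of these tests \emph{completely
Ramanujan}. His main theorem \cite[Th.~7.22]{Fi} says that certain congruence
quotients of the building $\calB_d(D)$ of $\PGL_d(D)$ have this property, for
any central division algebra $D$ over a local field of positive
characteristic. The complexes of \cite{LSV} are among them. The survey
\cite{Fi2} omits the proof, and the later works known to us, such as \cite{Ka}
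and \cite{DMZ}, refer to \cite{Fi} for the theorem or for the criterion behind
it. The aim of this note is to give a short proof (Theorem~\ref{TH:main},
Corollary~\ref{CR:infinite}).

\medskip

The proof has a spectral step and an arithmetic step. The spectral step shows
that a finite quotient by $\Gamma\leq G$ is completely Ramanujan if the
irreducible constituents of $\LL^2(\Gamma\bs G)$ are tempered or
one-dimensional. In \cite{Fi}, this is reached by developing a spectral theory
for idempotented $*$-algebras, describing the algebra of operators by matrices
over the Hecke algebra of $G$, and relating the two unitary duals
\cite[Ch.~2, Ths.~6.10, 6.21, 6.22]{Fi}. We instead write down the
approximating vectors that the definition asks for. They are matrix
coefficients multiplied by a slowly decaying exponential, and checking that
they work takes H\"older's inequality, Schur's test and Schur's Lemma.

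The arithmetic step concerns an automorphic representation of a division
algebra of degree $n$. Its transfer $\pi$ to $\GL_n$ is built from $t$ twists
of a cuspidal representation of $\GL_m$, where $n=mt$, and the problem is to
show that $m=1$ or $t=1$. In \cite{Fi}, this is done using Tadi\'c's
classification of the unitary dual, the explicit transfer of Speh
representations, a study of the local factors of residual representations, and
strong approximation \cite[Prps.~7.12, 7.15, 7.21, Cor.~7.19]{Fi}. We look only
at the largest exponent in the cuspidal support of $\pi$ at one place. It
equals $\frac{n-1}{2}$, and it is at most $\frac{m-1}{2}+\frac{t-1}{2}$. Hence
$(m-1)(t-1)\leq 0$.

\medskip

Several of the ideas come from earlier work. The outline of the arithmetic
step (transfer to $\GL_n$, then inspect a totally ramified place) is that of
\cite{LSV} and \cite{Fi}, and the local tools are the standard ones of
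Zelevinsky \cite{Ze} and Badulescu \cite{Ba07}. Damping was applied to
spherical functions in \cite[Th.~2.11]{LSV}, and by Kamber \cite{Ka} to
approximate eigenvalues of individual operators at Iwahori level. The
underlying principle is due to Cowling, Haagerup and Howe \cite{CHH}, and
conjugating an operator by an exponential weight is a device of Combes and
Thomas \cite{CT}. Here we damp an entire irreducible module at once, at an
arbitrary level, and let Schur's Lemma identify the limit.

We take only definitions from \cite{Fi}. Like \cite{Fi}, we quote three deep
global theorems, stated in \ref{subsec:global}. Their own proofs use some of
the tools mentioned above, so what we simplify is the deduction of the main
theorem from them. The Alon--Boppana type theorem of \cite{Fi} and the converse
of the spectral step are not needed, and we do not reprove them.

\medskip

Chapter~\ref{sec:quotients} collects the definitions.
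Chapter~\ref{sec:criterion} contains the spectral step, and
Chapter~\ref{sec:automorphic} contains the arithmetic step and the main
theorem.

\section*{Notation}

Representations are complex, and inner products are linear in the first
variable. Given a set $Y$, we write $\llf(Y)$ for the pre-Hilbert space with
orthonormal Hamel basis $\{\e_x\}_{x\in Y}$, and $\ell^2(Y)$ for its completion.
A map of sets $f$ induces a linear map $\e_x\mapsto\e_{f(x)}$, so $\llf$ is a
covariant functor.

Let $G$ be a totally disconnected locally compact group. A vector in a
representation of $G$ is \emph{smooth} if its stabilizer is open. We call a
unitary representation \emph{tempered} if its matrix coefficients between
smooth vectors lie in $\LL^p(G)$ for all $p>2$. For $\GL_d(D)$, integrals are
taken modulo the center. For irreducible representations of reductive groups
over local fields, this agrees with the other usual definitions; see
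\cite{CHH} and \cite[\S III.2]{Wa}.

\section{Ramanujan Quotients}
\label{sec:quotients}

This chapter recalls from \cite{Fi} what it means to be completely Ramanujan.
Throughout, $\calX$ is a connected locally finite simplicial complex and $G$ is
a totally disconnected locally compact group acting faithfully on it. We assume
that there are finitely many orbits of cells and that nonempty cells have
compact open stabilizers. The example to keep in mind is $G=\PGL_d(D)$ acting
on $\calB_d(D)$.

\subsection{Quotients and Functors}

For a subgroup $\Gamma$, the notation $\Gamma\leq_\calX G$ means that
$\Gamma\bs\calX$ is a simplicial complex and the projection
$p_\Gamma:\calX\to\Gamma\bs\calX$ is a covering. These quotients, including
$\calX$ itself, are the objects of a category $\catC$. Its morphisms are the
maps $p_\Gamma\circ g$ for $g\in G$, and the projections
$\Gamma'\bs\calX\to\Gamma\bs\calX$ for $\Gamma'\leq\Gamma$. In particular, $G$
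acts on the value at $\calX$ of any functor on $\catC$.

\begin{dfn}
A functor from $\catC$ to pre-Hilbert spaces and linear maps is
\emph{elementary} if it is unitarily isomorphic to $\llf\circ S$, where $S$ is
a functor to sets such that $Y:=S\calX$ has the following properties:
\begin{enumerate}
\item[(a)] $G\bs Y$ is finite;
\item[(b)] the stabilizer of each point of $Y$ is compact, open, and stabilizes
a nonempty cell of $\calX$;
\item[(c)] $Sp_\Gamma$ identifies $\Gamma\bs Y$ with $S(\Gamma\bs\calX)$ for all
$\Gamma\leq_\calX G$.
\end{enumerate}
A functor $\Phi$ is \emph{semi-elementary} if $\Phi\oplus\Phi'$ is elementary
for some functor $\Phi'$.
\end{dfn}

For instance, functions on $i$-cells form an elementary functor, and
alternating $i$-forms form a semi-elementary one.

\subsection{Spectrum}
\label{subsec:spectrum}

Fix a semi-elementary functor $\Phi$, write $\Phi\oplus\Phi'=\llf\circ S$, and
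put $Y=S\calX$. Let $A$ be the unital $*$-algebra of natural transformations
$\Phi\to\Phi$ whose adjoints exist and are again natural. We let $A$ act by
zero on $\Phi'$. Straight from the definitions, we have:
\begin{enumerate}
\item[(A1)] The action of $A$ on $\llf(Y)$ commutes with $G$. The element $a^*$
acts as the adjoint of $a$, and $1_A$ acts as the orthogonal projection onto
$\Phi\calX$.
\item[(A2)] The map $\llf(Y)\to\llf(\Gamma\bs Y)$ is $A$-linear for all
$\Gamma\leq_\calX G$.
\end{enumerate}

A \emph{unitary representation} of $A$ is a unital $*$-representation by
bounded operators on a Hilbert space. An irreducible one, $U$, is \emph{weakly
contained} in another, $W$, if for each unit vector $u\in U$ there is a net of
unit vectors $u_i\in W$ with
\[
\ip{au_i,u_i}\longrightarrow\ip{au,u}\qquad\forall\,a\in A\ .
\]
If $X$ is $\calX$ or a finite quotient, then $\Spec_\Phi(X)$ is the set of
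classes of irreducible unitary representations weakly contained in the
completion of $\Phi X$. (Lemma~\ref{LM:weight} shows that $A$ acts boundedly on
$\Phi\calX$.)

When $X$ is finite, $\Spec_\Phi(X)$ consists of the irreducible submodules of
$\Phi X$. Indeed, $\Phi X$ is finite-dimensional, so a subnet of $(u_i)$
converges to some $u'$, and $au\mapsto au'$ is an isometric embedding of $U$.

The \emph{trivial spectrum} $\mathfrak{T}_\Phi$ consists of the irreducible
unitary representations which are quotient modules of the coinvariants
$(\Phi\calX)_N$, for some open subgroup $N\leq G$ of finite index.\footnote{In
\cite{Fi}, the finite-dimensional module $(\Phi\calX)_N$ is given an invariant
inner product and its spectrum is taken. This gives the same set, because such
a module is semisimple, and an invariant inner product on a simple module is
unique up to scaling.}

\begin{dfn}
A finite quotient $X=\Gamma\bs\calX$ is \emph{completely Ramanujan} if
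\[
\Spec_\Phi(X)\subseteq\mathfrak{T}_\Phi\cup\Spec_\Phi(\calX)
\]
for every semi-elementary functor $\Phi$.
\end{dfn}

Being \emph{Ramanujan in dimension $i$} is the special case in which $\Phi$ is
the functor of functions on $i$-cells.

\section{A Criterion for Being Completely Ramanujan}
\label{sec:criterion}

Keep the notation of \ref{subsec:spectrum}. This chapter is devoted to the
following theorem, in which $G$ acts on $\LL^2(\Gamma\bs G)$ by right
translations.

\begin{thm}\label{TH:criterion}
Let $\Gamma\leq_\calX G$ be a cocompact lattice. If every irreducible
subrepresentation of $\LL^2(\Gamma\bs G)$ is one-dimensional or tempered, then
$\Gamma\bs\calX$ is completely Ramanujan.
\end{thm}

The proof rests on two lemmas about damping.

\subsection{Damping}

By (b), there is a $G$-equivariant map $c$ from $Y$ to the nonempty cells of
$\calX$. Fix a base vertex, and for $x\in Y$ let $|x|$ be the graph distance
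from it to the nearest vertex of $c(x)$. For $\veps>0$, define an automorphism
$w_\veps$ of the vector space $\llf(Y)$ by
\[
w_\veps\e_x=2^{-\veps|x|}\e_x\ .
\]

\begin{lem}\label{LM:weight}
{\rm(i)} $\sum_{x\in Y}2^{-s|x|}<\infty$ for all sufficiently large $s$.

{\rm(ii)} Each $a\in A$ is bounded on $\llf(Y)$, and
$\norm{w_\veps^{-1}aw_\veps-a}\to0$ as $\veps\to0$.
\end{lem}

\begin{proof}
(i) The vertices of $\calX$ have bounded degree, so balls grow at most
exponentially. The fibers of $c$ have bounded size, because $G\bs Y$ is finite
and each index $[\Stab_G(c(x)):\Stab_G(x)]$ is finite.

(ii) By (A1), the matrix $a_{xy}=\ip{a\e_y,\e_x}$ is $G$-invariant and has
finitely many nonzero entries in each row and column. Since $G\bs Y$ is finite,
the row and column sums of $(|a_{xy}|)$ are bounded by some $M$, and the pairs
$(x,y)$ with $a_{xy}\neq0$ form finitely many $G$-orbits. On these pairs,
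$c(x)\cup c(y)$ has bounded diameter, so $\bigl||x|-|y|\bigr|\leq R$ for some
$R$. The entries of $w_\veps^{-1}aw_\veps-a$ are
$(2^{\veps(|x|-|y|)}-1)a_{xy}$. Schur's test now gives $\norm{a}\leq M$ and
$\norm{w_\veps^{-1}aw_\veps-a}\leq(2^{\veps R}-1)M$.
\end{proof}

\begin{lem}\label{LM:damping}
Let $U$ be a finite-dimensional irreducible unitary representation of $A$.
Suppose there is a nonzero $A$-linear map $T:\llf(Y)\to U$ such that
$\sum_{x\in Y}\norm{T\e_x}^p<\infty$ for all $p>2$. Then
$U\in\Spec_\Phi(\calX)$.
\end{lem}

\begin{proof}
Let $\veps>0$ and $p>2$, and put $s=2\veps p/(p-2)$. By H\"older's inequality,
\[
\sum_x\norm{Tw_\veps\e_x}^2\leq
\Big(\sum_x\norm{T\e_x}^p\Big)^{2/p}\Big(\sum_x2^{-s|x|}\Big)^{1-2/p}\ .
\]
The right hand side is finite when $p$ is close enough to $2$, by
Lemma~\ref{LM:weight}(i). Thus $Tw_\veps$ extends to a nonzero bounded operator
$\ell^2(Y)\to U$. Set $J_\veps=Tw_\veps/\norm{Tw_\veps}$.

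Since $T$ is $A$-linear, we have
$aJ_\veps-J_\veps a=J_\veps(w_\veps^{-1}aw_\veps-a)$ for all $a\in A$.
Apply Lemma~\ref{LM:weight}(ii) to $a$ and to $a^*$, taking adjoints in the
second case. This gives
\begin{equation}\label{EQ:almost}
\norm{aJ_\veps-J_\veps a}\to0\qquad\text{and}\qquad
\norm{aJ_\veps^*-J_\veps^*a}\to0\qquad(\veps\to0)\ .
\end{equation}
The operators $J_\veps J_\veps^*$ on the finite-dimensional space $U$ are
positive of norm $1$. By \eqref{EQ:almost}, any of their limit points commutes
with $A$, so it is the identity by Schur's Lemma. Therefore
$J_\veps J_\veps^*\to\mathrm{id}_U$, and by \eqref{EQ:almost} again,
$J_\veps aJ_\veps^*\to a|_U$.

Given a unit vector $u\in U$, let $u_\veps=1_AJ_\veps^*u$. This vector lies in
the completion of $\Phi\calX$, and
\[
\ip{au_\veps,u_\veps}=\ip{J_\veps aJ_\veps^*u,u}\longrightarrow\ip{au,u}
\qquad\forall\,a\in A\ .
\]
The case $a=1_A$ shows that $\norm{u_\veps}\to1$, so we may rescale the
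$u_\veps$ to be unit vectors.
\end{proof}

\subsection{From Representations to Spectra}

It remains to produce the map $T$. We get it by averaging over $\Gamma\bs G$.

\begin{proof}[Proof of Theorem~\ref{TH:criterion}]
Since $\Gamma$ is cocompact, $\Gamma\bs\calX$ and $\Gamma\bs Y$ are finite. Let
$U$ be an irreducible submodule of
$\Phi(\Gamma\bs\calX)\subseteq\llf(\Gamma\bs Y)$. Let $P:\llf(Y)\to U$ be the
map in (A2) followed by the orthogonal projection onto $U$. Then $P$ is
$A$-linear, $\Gamma$-invariant and onto. For $u\in U$ and $\psi\in\llf(Y)$, the
function
\[
f_{u,\psi}(g)=\ip{u,P(g\psi)}
\]
is a smooth vector of $\LL^2(\Gamma\bs G)$, and $f_{u,h\psi}=hf_{u,\psi}$ for
all $h\in G$.

These functions are not all zero, and $\LL^2(\Gamma\bs G)$ is a Hilbert sum of
irreducible representations because $\Gamma\bs G$ is compact. So there are an
irreducible subrepresentation $V$ and a smooth $v\in V$ which is not orthogonal
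to all the $f_{u,\psi}$. Define $T:\llf(Y)\to U$ by
\[
T\psi=\int_{\Gamma\bs G}v(g)\,P(g\psi)\,\mathrm{d}g\ .
\]
This map is $A$-linear by (A1), and it satisfies
\begin{equation}\label{EQ:coefficient}
\ip{T(h\psi),u}=\ip{v,hf_{u,\psi}}\qquad\forall\,h\in G\ .
\end{equation}
In particular, $T\neq0$.

Suppose that $V$ is one-dimensional. Then $v$ is a multiple of a character of
$G$ whose kernel $N$ is open and contains $\Gamma$. As $\Gamma$ is cocompact,
$N$ has finite index. By \eqref{EQ:coefficient}, $T$ is $N$-invariant. Since
$T=1_AT=T1_A$, it is nonzero on $\Phi\calX$, so it induces a surjection
$(\Phi\calX)_N\to U$. Hence $U\in\mathfrak{T}_\Phi$.

Suppose that $V$ is tempered. In \eqref{EQ:coefficient}, we may replace
$f_{u,\psi}$ with its projection to $V$, which is again smooth. Letting $u$ run
over an orthonormal basis of $U$, we see that $h\mapsto\norm{T\e_{hx}}$ is in
$\LL^p(G)$ for all $x\in Y$ and $p>2$. The integral of its $p$-th power is
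$\mathrm{vol}(\Stab_G(x))\sum_{y\in Gx}\norm{T\e_y}^p$. There are finitely many
orbits, so Lemma~\ref{LM:damping} applies and $U\in\Spec_\Phi(\calX)$.
\end{proof}

\section{Automorphic Representations}
\label{sec:automorphic}

In this chapter we verify the hypothesis of Theorem~\ref{TH:criterion} for the
lattices of \cite{Fi}. Sections \ref{subsec:local} and \ref{subsec:global}
state the published results that we use. All local and global fields have
positive characteristic.

\subsection{Local Results}
\label{subsec:local}

Let $F$ be a local field and let $D$ be a central division $F$-algebra of degree
$r$. Representations in this section are smooth, $\times$ denotes normalized
parabolic induction, and $\mathcal{R}(\cdot)$ is the Grothendieck group of
representations of finite length. Square-integrable representations are
understood to be unitary, and their twists by characters are called
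\emph{essentially square-integrable}.

An irreducible representation $\pi$ of $\GL_n(F)$ is a subquotient of
$\rho_1\times\dots\times\rho_l$ for a unique multiset of supercuspidal
representations $\{\rho_i\}$, its \emph{cuspidal support} \cite{BZ}. Each
$\rho_i$ is the twist of a unitary representation by $|\det|^{s_i}$ for a unique
real $s_i$. Put
\[
\ex(\pi)=\max_is_i\ .
\]
If $\pi_1,\dots,\pi_l$ are irreducible, then every irreducible subquotient of
$\pi_1\times\dots\times\pi_l$ has the union of their supports as its support.
We need four more facts.

\begin{enumerate}
\item[(L1)] The support of a square-integrable representation of $\GL_n(F)$ is
$\{|\det|^j\rho\}$, where $j=\frac{1-b}{2},\frac{3-b}{2},\dots,\frac{b-1}{2}$,
the integer $b$ divides $n$, and $\rho$ is unitary. For the twist $\chi\St_n$ of
the Steinberg representation by a unitary character $\chi$, one has $b=n$
\cite[\S9]{Ze}.

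\item[(L2)] An irreducible tempered representation of $\GL_n(F)$ has the form
$\delta_1\times\dots\times\delta_l$ with all $\delta_i$ square-integrable. On
any $\GL_d(D)$, a product of square-integrable representations is tempered
(\cite[Th.~9.7]{Ze}, \cite[\S III.2, Prp.~III.4.1]{Wa}).

\item[(L3)] The \emph{standard} representations
$\delta_1\times\dots\times\delta_l$, with the $\delta_i$ essentially
square-integrable and taken up to order, form a $\Z$-basis of
$\mathcal{R}(\GL_n(F))$ (\cite{Ze}; see \cite[\S2.1]{Ba08}).

\item[(L4)] The local Jacquet--Langlands correspondence is a bijection
$\delta\mapsto\delta'$ from the essentially square-integrable representations of
$\GL_{ar}(F)$ to those of $\GL_a(D)$. It preserves square-integrability, and
$(\chi\St_r)'=\chi\circ\Nrd$. Let
\[
\LJ:\mathcal{R}(\GL_{dr}(F))\to\mathcal{R}(\GL_d(D))
\]
send a standard representation $\delta_1\times\dots\times\delta_l$ to
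$\delta_1'\times\dots\times\delta_l'$ if all the block sizes are divisible by
$r$, and to $0$ otherwise. Then $\LJ(\pi)$ is the unique virtual representation
whose character equals $(-1)^{dr-d}$ times that of $\pi$ on regular semisimple
elements with the same reduced characteristic polynomial. In particular,
$\LJ(\chi\circ\det)=\pm\,\chi\circ\Nrd$. See \cite{Ba02} and \cite{Ba07}; these
facts are summarized in \cite[\S2.3, \S2.7]{Ba08}.
\end{enumerate}

It follows from (L1) and (L2) that
\begin{equation}\label{EQ:tempered}
\ex(\pi)\leq\tfrac{n-1}{2}\qquad
\text{for every irreducible tempered representation $\pi$ of $\GL_n(F)$.}
\end{equation}

\subsection{Global Results}
\label{subsec:global}

Let $k$ be a global function field with adele ring $\bbA$. Let $E$ be a central
division $k$-algebra of degree $n$, and write $E_\nu=E\otimes_kk_\nu$ for each
place $\nu$. Let $\bfH=\mathbf{PGL}_{1,E}$, so that
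$\bfH(k_\nu)=E_\nu^\times/k_\nu^\times$.

The subgroup $\bfH(k)$ is discrete and cocompact in $\bfH(\bbA)$
\cite[Ch.~IV, \S3]{We}. Thus $\LL^2(\bfH(k)\bs\bfH(\bbA))$ is a Hilbert sum of
irreducible representations, the \emph{automorphic representations} of $\bfH$.
Each of them is a restricted tensor product of local factors \cite{Fl}, which we
also regard as representations of the groups $E_\nu^\times$. Automorphic
representations of $\GL_n$ are taken to be unitary.

\begin{thm}[Badulescu, Roche; {\cite[Th.~3.2]{BR}}]\label{TH:BR}
For every automorphic representation $\pi'$ of $\bfH$, there is a discrete
automorphic representation $\pi$ of $\GL_n(\bbA)$ such that
$\LJ(\pi_\nu)=\pm\pi'_\nu$ for all places $\nu$.
\end{thm}

\begin{thm}[M\oe{}glin, Waldspurger; \cite{MW}]\label{TH:MW}
For every discrete automorphic representation $\pi$ of $\GL_n(\bbA)$, there are
a factorization $n=mt$ and a cuspidal automorphic representation $\sigma$ of
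$\GL_m(\bbA)$ such that each $\pi_\nu$ is a subquotient of
\[
|\det|^{\frac{t-1}{2}}\sigma_\nu\times|\det|^{\frac{t-3}{2}}\sigma_\nu
\times\dots\times|\det|^{\frac{1-t}{2}}\sigma_\nu\ .
\]
If $t=1$, then $\pi=\sigma$, and if $m=1$, then $\pi=\sigma\circ\det$.
\end{thm}

\begin{thm}[Lafforgue; {\cite[Th.~VI.10]{La}}]\label{TH:Lafforgue}
All local factors of a cuspidal automorphic representation of $\GL_m(\bbA)$ are
tempered.
\end{thm}

\subsection{Comparing Exponents}

Suppose that $\theta$ is a place at which $E_\theta$ is a division algebra. Let
$\calO_{E_\theta}$ be its valuation ring, and let $K_\theta$ be the image of
$\calO_{E_\theta}^\times$ in $\bfH(k_\theta)$.

\begin{prp}\label{PR:dichotomy}
Let $\pi'$ be an automorphic representation of $\bfH$. Assume that $\pi'_\theta$
has a nonzero $K_\theta$-invariant vector, or that $n$ is prime. Then every local
factor of $\pi'$ is one-dimensional or tempered.
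\end{prp}

\begin{proof}
Take $\pi$ as in Theorem~\ref{TH:BR} and $m$, $t$, $\sigma$ as in
Theorem~\ref{TH:MW}. We claim that $m=1$ or $t=1$. This is clear when $n$ is
prime, so assume that $\pi'_\theta$ has a nonzero $K_\theta$-invariant vector.

The group $\calO_{E_\theta}^\times$ is normal in $E_\theta^\times$, so it acts
trivially on $\pi'_\theta$. The valuation of the reduced norm identifies
$E_\theta^\times/\calO_{E_\theta}^\times$ with $\Z$. Hence
$\pi'_\theta=\chi\circ\Nrd$ for a unitary character $\chi$ of $k_\theta^\times$.

Expand $\pi_\theta$ in the basis (L3). The Grothendieck group is graded by
cuspidal support and standard representations are homogeneous, so every term
has the same support as $\pi_\theta$. Since $E_\theta$ is a division algebra of
degree $n$, the map $\LJ$ kills the standard representations with more than one
factor. It sends the others to distinct irreducible representations, by (L4).
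As $\LJ(\pi_\theta)=\pm\,\chi\circ\Nrd$, the term $\chi\St_n$ must occur in the
expansion. Therefore $\ex(\pi_\theta)=\frac{n-1}{2}$ by (L1).

On the other hand, Theorems~\ref{TH:MW} and~\ref{TH:Lafforgue} together with
\eqref{EQ:tempered} give
\[
\ex(\pi_\theta)=\ex(\sigma_\theta)+\tfrac{t-1}{2}
\leq\tfrac{m-1}{2}+\tfrac{t-1}{2}\ .
\]
Thus $mt-1\leq m+t-2$, that is, $(m-1)(t-1)\leq0$. This proves the claim.

Now let $\nu$ be any place. If $m=1$, then $\pi_\nu=\sigma_\nu\circ\det$, so
$\pi'_\nu=\sigma_\nu\circ\Nrd$ is one-dimensional by (L4). If $t=1$, then
$\pi_\nu$ is tempered by Theorem~\ref{TH:Lafforgue}, so
$\pi_\nu=\delta_1\times\dots\times\delta_l$ with all $\delta_i$
square-integrable. Since $\LJ(\pi_\nu)=\pm\pi'_\nu$ is nonzero, (L4) gives
$\pi'_\nu=\delta'_1\times\dots\times\delta'_l$, which is tempered by (L2).
\end{proof}

\subsection{Ramanujan Complexes}

Let $F$ be a local field of positive characteristic, let $D$ be a central
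division $F$-algebra of degree $r$, and let $d\geq2$. Put $n=dr$, and suppose
that $k$, $E$ and two places $\eta$, $\theta$ are chosen so that
\[
k_\eta=F,\qquad E_\eta\cong\mathrm{M}_d(D),\qquad
\text{$E_\theta$ is a division algebra.}
\]
Then $G:=\PGL_d(D)$ is $\bfH(k_\eta)$, and it acts on $\calB:=\calB_d(D)$ as in
Chapter~\ref{sec:quotients}. We write $\bbA^{\Sigma}$ for the adeles away from a
finite set of places $\Sigma$. The following is \cite[Th.~7.22]{Fi}.\footnote{The
group $\bfH$ is written as $\mathbf{PGL}_{d,E}$ in \cite{Fi}, but the local groups
listed there are those of $\mathbf{PGL}_{1,E}$.}

\begin{thm}\label{TH:main}
Let $K^\eta$ be a compact open subgroup of $\bfH(\bbA^{\{\eta\}})$, and regard
$\Gamma=\bfH(k)\cap(G\times K^\eta)$ as a subgroup of $G$. Suppose that
$\Gamma\leq_\calB G$ and that one of the following holds:
\begin{enumerate}
\item[(1)] $K^\eta$ contains $K_\theta\times1$;
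\item[(2)] $D=F$ and $d$ is prime.
\end{enumerate}
Then $\Gamma\bs\calB$ is completely Ramanujan.
\end{thm}

\begin{proof}
The group $G$ acts with open orbits on the compact space
$\bfH(k)\bs\bfH(\bbA)/K^\eta$, and the orbit of the identity is $\Gamma\bs G$.
Hence $\Gamma$ is a cocompact lattice, and extension by zero gives an embedding
of $G$-representations
\[
\LL^2(\Gamma\bs G)\subseteq\LL^2(\bfH(k)\bs\bfH(\bbA))^{K^\eta}
=\widehat{\bigoplus_{\pi'}}\,(\pi')^{K^\eta}\ .
\]
Each summand is a multiple of $\pi'_\eta$. An irreducible subrepresentation $V$
of $\LL^2(\Gamma\bs G)$ projects nontrivially to some summand, so
$V\cong\pi'_\eta$ for some $\pi'$ with $(\pi')^{K^\eta}\neq0$. In case (1),
$\pi'_\theta$ has a nonzero $K_\theta$-invariant vector, and in case (2), $n$ is
prime. By Proposition~\ref{PR:dichotomy}, $V$ is one-dimensional or tempered, and
Theorem~\ref{TH:criterion} finishes the proof.
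\end{proof}

\begin{example}
Let $\Gamma$ be as in the theorem and let $\lambda$ be an eigenvalue of the
Laplacian $\Delta_i$ on the $i$-forms of $\Gamma\bs\calB$. Choose a unit
eigenvector $u$ in an irreducible submodule $U$. If $U$ is not in the trivial
spectrum, then weak containment applied to $a=(\Delta_i-\lambda)^2$ shows that
$\lambda$ lies in the spectrum of $\Delta_i$ on $\calB$.
\end{example}

\begin{cor}\label{CR:infinite}
For all $F$, $D$ and $d$ as above, $\calB_d(D)$ has infinitely many
non-isomorphic finite quotients by subgroups of $\PGL_d(D)$ which are completely
Ramanujan, and hence Ramanujan in all dimensions.
\end{cor}

\begin{proof}
Write $F=\mathbb{F}_q((z))$, and take $k=\mathbb{F}_q(z)$ with $\eta$ the place
$z=0$. Choose two further places $\theta$, $\theta'$. By the
Albert--Brauer--Hasse--Noether Theorem \cite[Ch.~XIII]{We}, there is a central
division $k$-algebra $E$ with invariants $\inv D$, $\frac1n$ and
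$-\inv D-\frac1n$ at $\eta$, $\theta$ and $\theta'$, and $0$ elsewhere. It has
degree $n$ and the required completions.

Let $K_0$ be a compact open subgroup of $\bfH(\bbA^{\{\eta,\theta\}})$, and let
$K_1\supseteq K_2\supseteq\dots$ be open normal subgroups of $K_0$ with trivial
intersection. Let $\Gamma_j$ be the cocompact lattice attached to
$K^\eta=K_\theta\times K_j$. The $\Gamma_j$ are normal of finite index in
$\Gamma_0$ and have trivial intersection.

Choose representatives for the finitely many $\Gamma_0$-orbits of vertices. Only
finitely many elements of $\Gamma_0$ move one of them by a distance of at most
$2$, and for large $j$, the only such element in $\Gamma_j$ is $1$. By normality,
every nontrivial element of $\Gamma_j$ then moves every vertex by at least $3$.
So the vertices of any closed star lie in distinct $\Gamma_j$-orbits. If two
cells have the same set of vertex orbits, we can translate one of them so that
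they share a vertex. They then lie in one star and must coincide. It follows that
$\Gamma_j\bs\calB$ is a simplicial complex and that the projection is bijective
on the cells through each vertex, i.e.\ $\Gamma_j\leq_\calB G$.

By Theorem~\ref{TH:main}(1), these quotients are completely Ramanujan. The group
$\Gamma_0$ is infinite, being cocompact in the non-compact group $G$, so
$[\Gamma_0:\Gamma_j]\to\infty$. Since $\Gamma_0$ has finite vertex stabilizers,
the number of vertices of $\Gamma_j\bs\calB$ tends to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba02} A.~I. Badulescu, \emph{Correspondance de Jacquet--Langlands pour
les corps locaux de caract\'eristique non nulle}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{35} (2002), 695--747.

\bibitem{Ba07} A.~I. Badulescu, \emph{Jacquet--Langlands et unitarisabilit\'e},
J. Inst. Math. Jussieu \textbf{6} (2007), 349--379.

\bibitem{Ba08} A.~I. Badulescu, \emph{Global Jacquet--Langlands correspondence,
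multiplicity one and classification of automorphic representations}, with an
appendix by N.~Grbac, Invent. Math. \textbf{172} (2008), 383--438;
arXiv:0704.2920.

\bibitem{BR} A.~I. Badulescu and Ph.~Roche, \emph{Global Jacquet--Langlands
correspondence for division algebras in characteristic $p$}, Int. Math. Res.
Not. (2017), 2172--2206; arXiv:1302.5289.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations
of reductive $\mathfrak{p}$-adic groups.~I}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{10} (1977), 441--472.

\bibitem{CSZ} D.~I. Cartwright, P.~Sol\'e and A.~\.Zuk, \emph{Ramanujan
geometries of type $\tilde A_n$}, Discrete Math. \textbf{269} (2003), 35--43.

\bibitem{CT} J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys.
\textbf{34} (1973), 251--270.

\bibitem{CHH} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix
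coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{DMZ} R.~Dalal, A.~M\'inguez and J.~Zou, \emph{Ramanujan complexes from
unitary groups over number fields}, arXiv:2603.06156 (2026).

\bibitem{Fi} U.~A. First, \emph{The Ramanujan property for simplicial
complexes}, arXiv:1605.02664 (2016).

\bibitem{Fi2} U.~A. First, \emph{Highlights from ``The Ramanujan property for
simplicial complexes''}, arXiv:1606.01098 (2016).

\bibitem{Fl} D.~Flath, \emph{Decomposition of representations into tensor
products}, Proc. Sympos. Pure Math. \textbf{33}, Part~1, Amer. Math. Soc., 1979,
179--183.

\bibitem{Ka} A.~Kamber, \emph{$L_p$-expander complexes}, arXiv:1701.00154 (2017).

\bibitem{La} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de
Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem{Li} W.-C.~W. Li, \emph{Ramanujan hypergraphs}, Geom. Funct. Anal.
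\textbf{14} (2004), 380--399.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Ramanujan graphs},
Combinatorica \textbf{8} (1988), 261--277.

\bibitem{LSV} A.~Lubotzky, B.~Samuels and U.~Vishne, \emph{Ramanujan complexes
of type $\tilde A_d$}, Israel J. Math. \textbf{149} (2005), 267--299.

\bibitem{Ma} G.~A. Margulis, \emph{Explicit group-theoretic constructions of
combinatorial schemes and their applications in the construction of expanders
and concentrators}, Problemy Peredachi Informatsii \textbf{24} (1988), 51--60.

\bibitem{MW} C.~M\oe{}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de
$\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.

\bibitem{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2}
(2003), 235--333.

\bibitem{We} A.~Weil, \emph{Basic Number Theory}, 3rd ed., Springer, 1974.

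\bibitem{Ze} A.~V. Zelevinsky, \emph{Induced representations of reductive
$\mathfrak{p}$-adic groups.~II. On irreducible representations of
$\mathrm{GL}(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
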